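# Resolution into Solitary Waves near the KdV Soliton for the Schrödinger–Korteweg–de Vries System on the Line and on the Half-Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behavior of the solutions of the Schrödinger–Korteweg–de Vries system that start near a KdV soliton in the energy space. For positive coupling, any cubic coefficient, and parameters outside an explicit exceptional set, each of them converges locally to a single solitary wave of the coupled system. The same holds on the right half-line with small non-homogeneous boundary data. On the line, the small ground states attract all nearby solutions and the small excited states are unstable. The Fermi golden rule behind this selection is verified by an explicit computation.

## 1. Introduction

The Schrödinger–Korteweg–de Vries (NLS-KdV) system

$$
\begin{cases} iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\\ v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x\end{cases}\tag{1.1}
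$$

couples a complex short wave $u$ to a real long wave $v$. Throughout, $\alpha\gamma>0$, $\beta\in\mathbb R$ and $\kappa=\alpha/\gamma$. The mass, momentum and energy are

$$
M=\int|u|^2,\qquad P=\int\Big(\operatorname{Im}(\bar uu_x)-\frac\kappa2v^2\Big),
$$
$$
E=\int\Big(|u_x|^2+\frac\kappa2v_x^2-\frac\kappa6v^3+\alpha v|u|^2+\frac\beta2|u|^4\Big).
$$

The earlier results closest to ours are the following.

- Corcho and Linares [8] proved that (1.1) is globally well-posed in $H^1(\mathbb R)\times H^1(\mathbb R)$ when $\alpha\gamma>0$, with $M,P,E$ conserved. For the sharp local theory see Correia, Linares and Silva [9].
- Cavalcante and Corcho [3] began the local theory on half-lines. In [4] they reached the energy space and obtained global solutions for zero boundary data. See also Compaan, Shin and Tzirakis [7].
- Chen [6], Albert and Angulo [1], and Albert and Bhattarai [2] proved orbital stability for explicit solitary waves or for sets of constrained minimizers.
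- Linares and Mendez [12] and Linares and Zhou [13] proved local decay results in growing intervals.
- For the KdV equation alone, solitons are asymptotically stable by Pego and Weinstein [16] and Martel and Merle [15]. Cavalcante and Muñoz [5] proved their stability on the half-line.

These works leave open what a solution of the coupled system converges to. To our knowledge, no asymptotic stability theorem for a solitary wave of (1.1) is available. We settle the question in a full neighborhood of a KdV soliton. The soliton can trap the short wave in arbitrarily many bound states, and we show that at most one of them survives.

### 1.1. The model on the half-line

Besides the Cauchy problem, we consider (1.1) for $x>0$ with

$$
(u,v)(x,0)=(u_0,v_0)(x),\qquad u(0,t)=f(t),\qquad v(0,t)=g(t).\tag{1.2}
$$

Put $w=v_{xx}+v^2/2-\gamma|u|^2$, and take $M,P,E$ over $\mathbb R^+$. For smooth solutions, integration by parts gives

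$$
\begin{aligned}
M'&=2\operatorname{Im}(\bar fu_x),\\
P'&=|u_x|^2+\tfrac\kappa2v_x^2-\kappa gw+\tfrac\kappa6g^3-\alpha g|f|^2-\tfrac\beta2|f|^4-\operatorname{Im}(\bar ff'),\\
E'&=-\tfrac\kappa2w^2-2\operatorname{Re}(\bar f'u_x)-\kappa g'v_x,
\end{aligned}\tag{1.3}
$$

with $u_x,v_x,w$ evaluated at $x=0$. An *energy solution* is a distributional solution in $C([0,T);H^1(\mathbb R^+)\times H^1(\mathbb R^+))$ for which these three traces belong to $L^2_{loc}([0,T))$ and (1.3) holds in integrated form.

### 1.2. Solitary waves and admissible parameters

A solitary wave of speed $c>0$ and mass $\mu\ge0$ has the form

$$u=\sqrt\mu\,e^{i(cx/2-c^2t/4+\omega t)}\varphi(x-ct),\qquad v=\psi(x-ct),$$

where

$$
-\varphi''+\omega\varphi+\alpha\psi\varphi+\beta\mu\varphi^3=0,\qquad-\psi''+c\psi-\tfrac12\psi^2+\gamma\mu\varphi^2=0,\qquad\|\varphi\|_{L^2}=1.\tag{1.4}
$$

For $\mu=0$ the long wave is the KdV soliton $Q_c(y)=3c\operatorname{sech}^2s$, where $s=\sqrt c\,y/2$.

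Let $N$ be the number of eigenvalues of $H_c=-\partial_y^2+\alpha Q_c$. If $\alpha>0$, then $N=0$. If $\alpha<0$, define $\nu>0$ by $\nu(\nu+1)=-12\alpha$. Then $H_c$ is a Pöschl–Teller operator and $N=\lceil\nu\rceil$. Its eigenvalues $-\omega_j$ and normalized eigenfunctions are

$$
\omega_j=\tfrac c4(\nu-j)^2,\qquad\varphi_j=(\operatorname{sech}s)^{\nu-j}p_j(\tanh s),\qquad0\le j<N,
$$

where $p_j$ is a real polynomial of degree $j$ and parity $(-1)^j$.

Each eigenfunction generates a branch $(\varphi_j,\psi_j,\omega_j)(c,\mu)$ of solutions of (1.4) for small $\mu$ (Lemma 2.1). For $\mu>0$ we call

$$\mathbf S_j(c,\mu)=\big(\sqrt\mu\,e^{icy/2}\varphi_j(c,\mu),\ \psi_j(c,\mu)\big)$$

a wave of *type $j$*. Type $0$ waves are the ground states, and types $1,\dots,N-1$ are the excited states. The pure solitons $(0,Q_c)$ are said to have *type $N$*.

Put $h_\xi(y)=e^{2i\xi s}(\xi+i\tanh s)^2$. For $j<l<N$, let $\xi>0$ solve $c^{3/2}\xi(1+\xi^2)=\omega_j-\omega_l$, and set

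$$\Gamma_{jl}(c)=\int(\varphi_j\varphi_l)'\,h_\xi\,dy .$$

The pair $(\alpha,c)$ is *admissible* if $\alpha>0$, or if $\alpha<0$ and the following hold:

- **(A1)** $\nu$ is not an integer;
- **(A2)** the gaps $\omega_j-\omega_l$, $j<l<N$, are pairwise distinct;
- **(A3)** $\Gamma_{jl}(c)\ne0$ for all $j<l<N$.

By Proposition 3.1, every $c>0$ is admissible when $\alpha>-\frac12$ and $\alpha\notin\{-\frac16,0\}$. For every $\alpha$ outside a discrete set, all but finitely many $c$ are admissible.

### 1.3. Main results

**Theorem 1.1 (Resolution on the line).** *Let $\alpha\gamma>0$, $\beta\in\mathbb R$, and let $(\alpha,c_0)$ be admissible. There are $\delta_0,C>0$ with the following property. Suppose that*

$$\|(u_0,v_0-Q_{c_0})\|_{H^1(\mathbb R)\times H^1(\mathbb R)}\le\delta\le\delta_0 .$$

*Then there is a solitary wave $\mathbf S_+$ of some type $j\in\{0,\dots,N\}$, whose speed and mass satisfy $|c_+-c_0|+\sqrt{\mu_+}\le C\delta$, and there are real functions $\theta$ and $\rho\in C^1$ such that*

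$$
\sup_{t\ge0}\big\|\big(u(t),\,v(t)-Q_{c_0}(\cdot-\rho(t))\big)\big\|_{H^1\times H^1}\le C\delta\tag{1.5}
$$

*and, as $t\to\infty$,*

$$
\rho'(t)\to c_+,\qquad\big(e^{-i\theta(t)}u,\ v\big)(\rho(t)+\cdot\,,t)\to\mathbf S_+\quad\text{uniformly on compact sets.}\tag{1.6}
$$

In particular, for $\alpha,\gamma>0$ every KdV soliton is an asymptotically stable solution of (1.1).

**Theorem 1.2 (Resolution on the right half-line).** *Under the same assumptions on $\alpha,\beta,\gamma,c_0$, there are $\delta_0,C>0$ with the following property. Suppose that $\delta\le\delta_0$, $\rho_0\ge1/\delta$ and*

$$
\|u_0\|_{H^1(\mathbb R^+)}+\|v_0-Q_{c_0}(\cdot-\rho_0)\|_{H^1(\mathbb R^+)}+\|f\|_{H^1(\mathbb R^+)}+\|g\|_{H^1(\mathbb R^+)}\le\delta .
$$

*Then every energy solution of (1.1)–(1.2) on $[0,T)$ stays within $C\delta$ of a translate of $(0,Q_{c_0})$ in $H^1(\mathbb R^+)\times H^1(\mathbb R^+)$. If $T=\infty$, all the conclusions of Theorem 1.1 hold, with the norms in (1.5) taken on $\mathbb R^+$.*

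**Remark 1.1.** For the construction of local solutions in the energy space on the half-line we refer to [4, 7]. The first assertion of Theorem 1.2 is the a priori bound needed to continue them for all time. Our proof uses only the definition of an energy solution.

The conserved quantities restrict the limit. Let $N\ge1$. For $j<N$, let $e_j(M,P)$ be the energy of the wave on the $j$-th branch with mass $M$ and momentum $P$. Put $e_N=e_{N-1}+\frac12\omega_{N-1}(c_0,0)M$. We show below that $e_0<e_1<\dots<e_N$ for small $M>0$.

**Theorem 1.3 (Selection of the limit).** *In the setting of Theorem 1.1, let $N\ge1$ and let $\delta_0$ be small enough.*

*(a) If the data satisfy $E<e_j(M,P)$, then $\mathbf S_+$ has type less than $j$.*

*In (b) and (c), $\mu>0$ and $|c-c_0|+\sqrt\mu$ is small.*

*(b) Every solution starting close enough to the ground state $\mathbf S_0(c,\mu)$ converges, in the sense of (1.6), to a ground state $\mathbf S_0(c_+,\mu_+)$. Moreover $(c_+,\mu_+)\to(c,\mu)$ as the data tend to $\mathbf S_0(c,\mu)$.*

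*(c) Each excited state $\mathbf S_j(c,\mu)$, $1\le j<N$, is orbitally unstable. There are data arbitrarily close to it whose limit has type less than $j$.*

### 1.4. Comments about the scope

The data belong to the energy space and need no weight or symmetry. The convergence is local, and we do not describe the radiation. We do not treat waves with a large short-wave mass, the case $\alpha\gamma<0$, or non-admissible parameters. The latter include the reflectionless value $\alpha=-\frac16$.

### 1.5. About the technique

Two trapped modes $j\neq l$ make $|u|^2$ oscillate with frequency $\omega_j-\omega_l$. The linearized KdV flow radiates at every frequency, so this oscillation is damped unless $\Gamma_{jl}=0$. Selection of bound states by a Fermi golden rule goes back to Soffer and Weinstein [18] and Tsai and Yau [19].

Our scheme is closest to that of Cuccagna and Maeda [10], who treat the cubic Schrödinger equation with a fixed potential. From them we take the use of a profile containing all the trapped modes, together with a virial estimate at a large scale. The virial weight and the bound (5.7) follow Kowalczyk, Martel and Muñoz [11]; see Martel [14] for moving Schrödinger solitons. Reducing stability to a linear Liouville theorem is an idea of Martel and Merle [15]. The functions $h_\xi$ are the classical squared eigenfunctions of KdV [17].

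Three further points are needed here.

1. In a frame moving to the right, the flux of the total momentum has a positive quadratic part when $\alpha\gamma>0$. This yields one virial estimate for both components.
2. The potential moves, and the virial estimate requires its speed to have bounded variation. The modulated speed is not known to have this property. We build a substitute from the local mass and momentum.
3. A compactness argument at fixed time frequency controls the local terms and the golden rule together. No Darboux transformation or dispersive estimate is used.

### 1.6. Structure of the paper

Section 2 constructs the solitary waves and records two weighted identities. Section 3 treats the linearized problem. Section 4 proves orbital stability and sets up the modulation. Section 5 contains the nonlinear estimates, and Section 6 the proofs of the main results.

## 2. Preliminaries

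We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R)$ product. Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\alpha,\beta,\gamma,c_0$ unless a subscript is shown. Sums over modes are empty if $N=0$.

Put $Q=Q_{c_0}$, $\Lambda Q=\partial_cQ_c|_{c=c_0}$, $H=H_{c_0}$ and $L=-\partial_y^2+c_0-Q$. Without arguments, $\varphi_j$ and $\omega_j$ are taken at $(c,\mu)=(c_0,0)$. We recall that

$$
\ker L=\operatorname{span}Q',\qquad L\Lambda Q=-Q,\qquad\langle\Lambda Q,Q\rangle>0 .\tag{2.1}
$$

By Weinstein [20], there is $c_1>0$ such that every real $\varepsilon\in H^1$ with $\langle\varepsilon,Q'\rangle=0$ satisfies

$$
\langle L\varepsilon,\varepsilon\rangle\ge c_1\|\varepsilon\|_{H^1}^2-C\langle\varepsilon,Q\rangle^2.\tag{2.2}
$$

Below, $c_1$ denotes various small positive constants.

### 2.1. The branches of solitary waves

**Lemma 2.1.** *There is $\sigma>0$ such that, for $j<N$ and $(c,\mu)$ near $(c_0,0)$, system (1.4) has a real solution $(\varphi_j,\psi_j,\omega_j)(c,\mu)$. It is smooth in $(c,\mu)$, and for $\mu=0$ it consists of the $j$-th eigenfunction of $H_c$, the soliton $Q_c$ and the number $\frac c4(\nu-j)^2$. The functions $Q_c,\varphi_j,\psi_j$, and their derivatives in $y,c,\mu$, are $O(e^{-4\sigma|y|})$.*

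*Proof.* We look for $\varphi$ of parity $(-1)^j$ and $\psi$ even. At $\mu=0$ the linearization of (1.4) is triangular. Its diagonal blocks are $L$, acting on even functions, and

$$(\dot\varphi,\dot\omega)\mapsto\big((H+\omega_j)\dot\varphi+\dot\omega\varphi_j,\ \langle\dot\varphi,\varphi_j\rangle\big).$$

Both are invertible, by (2.1) and the simplicity of $-\omega_j$. They remain invertible between the spaces $H^2$ and $L^2$ with weight $\cosh(5\sigma y)$ if $\sigma$ is small. The implicit function theorem and elliptic regularity finish the proof. ∎

### 2.2. Weighted identities

Let $q(U,\varepsilon)=\operatorname{Im}(\bar UU_y)-\frac\kappa2\varepsilon^2$. For a continuous real function $r(t)$, consider on $\mathbb R$ the forced system

$$
\begin{cases}iU_t+U_{yy}-i(r-c_0)U_y=\alpha\varepsilon U+\beta|U|^2U+F,\\ \varepsilon_t-r\varepsilon_y+\varepsilon_{yyy}+\varepsilon\varepsilon_y=\gamma(|U|^2)_y+G.\end{cases}\tag{2.3}
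$$

**Lemma 2.2.** *Let $(U,\varepsilon)\in C_t(H^1\times H^1)$ solve (2.3), with $\varepsilon$ real, $F\in C_tL^2$ and $G\in C_tH^{-1}$. Let $a\in W^{2,\infty}(\mathbb R)$ be real, with $a'''$ a finite measure. Then*

$$
\frac d{dt}\int a|U|^2=\int a'\big(2\operatorname{Im}(\bar UU_y)-(r-c_0)|U|^2\big)+2\int a\operatorname{Im}(F\bar U),\tag{2.4}
$$

$$
\begin{aligned}
\frac d{dt}\int a\,q={}&\int a'\Big(2|U_y|^2-(r-c_0)\operatorname{Im}(\bar UU_y)+\tfrac\kappa2(3\varepsilon_y^2+r\varepsilon^2)\Big)-\tfrac12\int a'''(|U|^2+\kappa\varepsilon^2)\\
&+\int a'\Big(\tfrac\beta2|U|^4+\alpha\varepsilon|U|^2-\tfrac\kappa3\varepsilon^3\Big)+\operatorname{Re}\int F(2a\bar U_y+a'\bar U)-\kappa\langle G,a\varepsilon\rangle .
\end{aligned}\tag{2.5}
$$

*Proof.* For the linear equations, that is, without the nonlinear terms of (2.3), mollify in $y$, integrate by parts and pass to the limit. The nonlinear terms belong to $C_tL^2$, so they can then be inserted as part of $F$ and $G$. Since $\kappa\gamma=\alpha$, the two coupling terms add up to

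$$\alpha\int\varepsilon\,(a|U|^2)_y-\alpha\int a\varepsilon\,(|U|^2)_y=\alpha\int a'\varepsilon|U|^2 .\qquad∎$$

## 3. The Linearized Problem

### 3.1. Squared eigenfunctions and the golden rule

Write $S=\operatorname{sech}s$ and $\tau=\tanh s$.

**Lemma 3.1.** *For every $\xi\in\mathbb C$,*

$$(-\partial_y^2+c-Q_c)h_\xi'=ic^{3/2}\xi(1+\xi^2)h_\xi .$$

*If $\lambda\in\mathbb R\setminus\{0\}$, the equation $i\lambda\varepsilon=(L\varepsilon)'$ has no nonzero solution in $L^2$.*

*Proof.* The function $k=e^{i\xi s}(\xi+i\tau)$ solves $k_{ss}=-(2S^2+\xi^2)k$. Hence $h=k^2$ solves $h_{sss}=-4(2S^2+\xi^2)h_s+8S^2\tau h$, and

$$-h_{sss}+4h_s-12S^2h_s=4(\xi^2+\tau^2)h_s-8S^2\tau h=8i\xi(1+\xi^2)h .$$

In the variable $y$ this is the stated identity.

The cubic $c_0^{3/2}\xi(1+\xi^2)=\lambda$ has one real root and two non-real conjugate roots, none equal to $0$ or $\pm i$. The three functions $h_\xi'$ solve $i\lambda\varepsilon=(L\varepsilon)'$. As $y\to\pm\infty$ they behave like nonzero multiples of $e^{2i\xi s}$, so they form a basis of solutions. One grows at $+\infty$, one grows at $-\infty$, and the third oscillates. Thus no nontrivial combination lies in $L^2$. ∎

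**Proposition 3.1.** *Conditions (A1) and (A2) hold for all $\alpha<0$ outside a set that accumulates only at $-\infty$. For each such $\alpha$, condition (A3) fails for at most finitely many $c>0$. If $-\frac12<\alpha<0$ and $\alpha\ne-\frac16$, every $c>0$ is admissible.*

*Proof.* The gap of the pair $j<l$ is $\frac c4(l-j)(2\nu-j-l)$. Two different pairs have the same gap for at most one value of $\nu$. This proves the first claim.

Let $j<l<N$, so that $\nu>1$, and put $m=2\nu-j-l>0$. We have

$$(S^m\tau^n)_s=S^m\big(n\tau^{n-1}-(m+n)\tau^{n+1}\big).\tag{3.1}$$

Therefore $(\varphi_j\varphi_l)_s=S^mp(\tau)$, where $p$ has degree exactly $d=j+l+1$.

Let $J_n(\xi)=\int S^m\tau^ne^{2i\xi s}ds$. For real $\xi$, the classical formula $J_0=2^{m-1}|\Gamma(\frac m2+i\xi)|^2/\Gamma(m)$ shows that $J_0>0$. By (3.1),

$$J_{n+1}=\frac{2i\xi J_n+nJ_{n-1}}{m+n}.\tag{3.2}$$

So $J_n/J_0$ is a polynomial of degree $n$, with leading coefficient $(2i)^n/(m(m+1)\cdots(m+n-1))$. Expand $(\xi+i\tau)^2=\xi^2+2i\xi\tau-\tau^2$. Then $\Gamma_{jl}/J_0$ is, up to normalization, a polynomial in $\xi$ that does not depend on $c$. Since $m+d=2\nu+1$, its coefficient of $\xi^{d+2}$ is a nonzero multiple of

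$$1-\frac4{2\nu+1}+\frac4{(2\nu+1)(2\nu+2)}=\frac{\nu-1}{\nu+1}\ne0 .$$

Hence it has finitely many zeros. The relation $\sqrt c\,\xi(1+\xi^2)=\frac14(l-j)(2\nu-j-l)$ is one-to-one between $c>0$ and $\xi>0$. This proves the second claim.

Finally, $\alpha>-\frac12$ means $\nu<2$. If $\nu<1$, conditions (A2) and (A3) are empty. If $1<\nu<2$, the only pair is $(0,1)$. Then $m=2\nu-1>1$ and $p$ is proportional to $1-(m+1)\tau^2$. By (3.2), $\Gamma_{01}$ is a nonzero multiple of

$$J_0(\xi)\big[2(m^2-1)\xi^4+2(2m+1)(m-1)\xi^2+m^2\big],$$

which is positive. ∎

From now on $(\alpha,c_0)$ is admissible.

### 3.2. A linear Liouville property

Let $X=(U,\varepsilon,Z,p)$. Here $U$ and $\varepsilon$ are complex functions of $y$, $Z=(Z_{jl})_{j\ne l}$ is a complex vector, and $p=(p_1,p_2)\in\mathbb C^2$. For $\lambda\in\mathbb R$, consider

$$
\begin{gathered}
(H+\lambda)U=0,\qquad(\lambda-\omega_j+\omega_l)Z_{jl}=0,\\
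i\lambda\varepsilon-\Big(L\varepsilon+\gamma\sum_{j\ne l}Z_{jl}\varphi_j\varphi_l\Big)'-p_1Q'-p_2\Lambda Q=0,\\
\langle U,\varphi_j\rangle=\langle\varepsilon,Q\rangle=\langle\varepsilon,Q'\rangle=0 .
\end{gathered}\tag{3.3}
$$

**Lemma 3.2.** *If $X$ solves (3.3) with $U'\in L^2$ and $\varepsilon\in H^1$, then $U=\varepsilon=0$ and $Z=0$.*

*Proof.* We start with $U$. If $\lambda>0$, then $U$ decays exponentially, so it is a multiple of some $\varphi_j$ and vanishes by orthogonality. If $\lambda<0$, nonzero solutions oscillate at infinity, so that $U'\notin L^2$.

If $\lambda=0$, solutions are asymptotically affine, so $U$ is bounded. For $\alpha>0$ we get $\int(|U'|^2+\alpha Q|U|^2)=0$. For $\alpha<0$, boundedness at $+\infty$ makes $U$ a multiple of the Legendre function $P_\nu(\tau)$. This function is unbounded as $\tau\to-1$, by (A1). Thus $U=0$ in all cases.

Now let $\lambda\ne0$. By (2.1), $(i\lambda-\partial_yL)(k_1Q'+k_2\Lambda Q)=(i\lambda k_1+k_2)Q'+i\lambda k_2\Lambda Q$. So we can choose $k_1,k_2$ such that $\tilde\varepsilon=\varepsilon-k_1Q'-k_2\Lambda Q$ solves

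$$i\lambda\tilde\varepsilon=\Big(L\tilde\varepsilon+\gamma\sum Z_{jl}\varphi_j\varphi_l\Big)' .$$

In particular $\tilde\varepsilon\in H^3$. By (A2), at most one $Z_{jl}$ is nonzero, and then $\lambda=\omega_j-\omega_l$.

Take the real $\xi$ with $c_0^{3/2}\xi(1+\xi^2)=-\lambda$. Multiply the equation by the bounded function $h_\xi$ and integrate by parts. By Lemma 3.1 the terms containing $\tilde\varepsilon$ cancel, which leaves

$$Z_{jl}\int(\varphi_j\varphi_l)'h_\xi=0 .$$

Since $h_{-\xi}=\bar h_\xi$, condition (A3) gives $Z=0$. Lemma 3.1 then gives $\tilde\varepsilon=0$.

If $\lambda=0$, then $Z=0$. Pairing the equation with $Q$ gives $p_2=0$, and so $L\varepsilon=-p_1Q$.

In both cases $\varepsilon\in\operatorname{span}(Q',\Lambda Q)$. The orthogonality conditions force $\varepsilon=0$. ∎

### 3.3. An estimate uniform in the frequency

For $U,\varepsilon\in H^1(\mathbb R)$ and $R\ge1$, define

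$$\|X\|_K^2=\int e^{-2\sigma|y|}(|U|^2+|\varepsilon|^2)+|Z|^2,$$
$$\|X\|_R^2=\int_{-R}^R(|U'|^2+|\varepsilon'|^2+|\varepsilon|^2)+\int e^{-\sigma|y|}(|U|^2+|\varepsilon|^2)+|Z|^2+|p|^2 .$$

Let $\operatorname{Res}_{R,\lambda}(X)\in[0,\infty]$ be the sum of the squared norms of all the expressions that (3.3) sets equal to zero. The two differential expressions are measured in $L^2(-R,R)$.

**Proposition 3.2.** *For each $\eta>0$ there is $R\ge1$ such that, for all $\lambda\in\mathbb R$ and all $X$,*

$$\|X\|_K^2\le\eta\|X\|_R^2+R\operatorname{Res}_{R,\lambda}(X).$$

*Proof.* Otherwise there are $\lambda_n$ and $X_n$ with

$$\|X_n\|_K=1,\qquad\|X_n\|_{R=n}^2\le1/\eta,\qquad\operatorname{Res}_{n,\lambda_n}(X_n)\le1/n .$$

Along a subsequence, $Z_n$ and $p_n$ converge, and $(U_n,\varepsilon_n)$ converges weakly in $H^1_{loc}$ and locally uniformly. The limit $X$ has $U'\in L^2$ and $\varepsilon\in H^1$. The bound with the weight $e^{-\sigma|y|}$ controls the tails. Hence $\|X\|_K=1$, and $X$ satisfies the orthogonality conditions in (3.3).

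If $\lambda_n$ has a convergent subsequence, then $X$ solves (3.3), contrary to Lemma 3.2. If $|\lambda_n|\to\infty$, divide the equations by $\lambda_n$ and pass to the limit in distributions. We obtain $U=\varepsilon=0$ and $Z=0$, again a contradiction. ∎

## 4. Orbital Stability and Modulation

### 4.1. Orbital stability

**Proposition 4.1.** *In the settings of Theorems 1.1 and 1.2, the solution stays within $C\delta$ of a translate of $(0,Q)$ in the energy norm.*

*Proof.* Let $\mathcal F=E-c_0P+\Omega M$, with $\Omega=c_0^2/4+|\alpha|\|Q\|_\infty+1$. We first claim that

$$\mathcal F(t)-\mathcal F(0)+c_1|P(t)-P(0)|\le C\delta^2.\tag{4.1}$$

On the line the left side vanishes. On the half-line, put

$$D=(|u_x|^2+v_x^2+w^2)|_{x=0},\qquad B=|f|^2+|f'|^2+g^2+g'^2 .$$

Since $|f|+|g|\lesssim\delta$, (1.3) and Young's inequality give $\mathcal F'\le-c_1D+CB$ and $|P'|\lesssim D+B$. As $\int_0^\infty B\lesssim\delta^2$, the claim follows.

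Extend the half-line solution to $x<0$ by $(f(t)e^x,g(t)e^x)$. This changes $\mathcal F$ and $P$ by $O(\delta^2)$. So in both cases we have a continuous curve in $H^1(\mathbb R)\times H^1(\mathbb R)$ that satisfies (4.1) and starts within $C\delta$ of a translate of $(0,Q)$.

While the curve is near these translates, write $v=(Q+\varepsilon)(\cdot-\rho)$ with $\langle\varepsilon,Q'\rangle=0$, and let $d=\|u\|_{H^1}+\|\varepsilon\|_{H^1}$. Then

$$\mathcal F(u,v)-\mathcal F(0,Q)=\int\Big(\big|u_x-\tfrac{ic_0}2u\big|^2+\big(\Omega-\tfrac{c_0^2}4+\alpha Q(\cdot-\rho)\big)|u|^2\Big)+\tfrac\kappa2\langle L\varepsilon,\varepsilon\rangle+O(d^3),$$
$$P(u,v)-P(0,Q)=-\kappa\langle\varepsilon,Q\rangle+O(d^2).$$

Put $\Delta=|P(t)-P(0)|$, so that $\Delta\lesssim d+\delta$. For small $d$, (2.2) and (4.1) give

$$c_1d^2\le C\delta^2-c_1\Delta+C\Delta^2\le C\delta^2 .$$

A continuity argument ends the proof. ∎

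### 4.2. The forced problem on the line

From now on the solution is global. In the spirit of [3], we replace the half-line problem by a forced problem on $\mathbb R$. On the line let $\chi=1$. On the half-line let $\chi$ be smooth, with $\chi=0$ for $x\le\frac12$ and $\chi=1$ for $x\ge1$.

The extension used above has norm $O(\delta)$ on $x<0$. So the center of the nearby soliton is at least $c_1|\log\delta|$, and the solution is $O(\delta)$ in $H^1(0,1)$. Consequently $(\chi u,\chi v)$ stays within $C\delta$ of a translate of $(0,Q)$.

For a $C^1$ function $\rho(t)$, put $x=y+\rho(t)$ and

$$\tilde u(y,t)=e^{-i(c_0x/2-c_0^2t/4)}\chi(x)u(x,t),\qquad\tilde v(y,t)=\chi(x)v(x,t).$$

Then $(\tilde u,\tilde v)$ solves (2.3) with $r=\rho'$ and a forcing $(\mathfrak f,\mathfrak g)$. On the line the forcing is zero. On the half-line it is continuous in time with values in $L^2\times H^{-1}$, has norm $O(\delta)$, and is supported in $-\rho\le y\le-\rho+1$.

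Let $A\ge2/\sigma$ be a large number, to be fixed before $\delta$. Set

$$\mathfrak e(t)=\delta e^{-\rho(t)/A}\ \text{ on the half-line},\qquad\mathfrak e=0\ \text{ on the line}.$$

### 4.3. Decomposition of the solution

For $c$ near $c_0$ and small $z\in\mathbb C^N$, put $\mu_j=|z_j|^2$, $Z_{jl}=z_j\bar z_l$ for $j\ne l$, and

$$\Phi_j=e^{i(c-c_0)y/2}z_j\varphi_j(c,\mu_j),\qquad\Phi=\sum_j\Phi_j,\qquad\Psi=Q_c+\sum_j\big(\psi_j(c,\mu_j)-Q_c\big).$$

Also let $\Omega_j=\omega_j(c,\mu_j)+(c-c_0)^2/4$ and $\Theta_j=e^{i(c-c_0)y/2}\varphi_j(c,0)$.

By the implicit function theorem and (2.1), there are $C^1$ functions $\rho(t),c(t),z(t)$ such that

$$\tilde u=\Phi+U,\qquad\tilde v=\Psi+\varepsilon,\qquad\langle U,\Theta_j\rangle=\langle\varepsilon,Q\rangle=\langle\varepsilon,Q'\rangle=0,\tag{4.2}$$
$$|c-c_0|+|z|+\|U\|_{H^1}+\|\varepsilon\|_{H^1}\lesssim\delta .\tag{4.3}$$

If only one $z_j$ is nonzero, the profile is an exact solitary wave. In general its defects are

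$$
\begin{aligned}
R_1&=-\sum_j\Omega_j\Phi_j+\Phi_{yy}-i(c-c_0)\Phi_y-\alpha\Psi\Phi-\beta|\Phi|^2\Phi,\\
R_2&=\big(c\Psi-\Psi_{yy}-\tfrac12\Psi^2+\gamma|\Phi|^2\big)_y .
\end{aligned}
$$

Writing $\psi_j$ for $\psi_j(c,\mu_j)$ and using (1.4), we find

$$
\begin{aligned}
R_1&=-\alpha\sum_j(\Psi-\psi_j)\Phi_j-\beta\Big(|\Phi|^2\Phi-\sum_j|\Phi_j|^2\Phi_j\Big),\\
R_2&=\Big(\gamma\sum_{j\ne l}\Phi_j\bar\Phi_l-\sum_{j<l}(\psi_j-Q_c)(\psi_l-Q_c)\Big)_y .
\end{aligned}
$$

Every term contains two different modes. Hence

$$|R_1|\lesssim|z||Z|e^{-3\sigma|y|},\qquad\Big|R_2-\gamma\sum_{j\ne l}Z_{jl}(\varphi_j\varphi_l)'\Big|\lesssim\delta|Z|e^{-3\sigma|y|}.\tag{4.4}$$

Let $m_j=z_j'-i\Omega_jz_j$ and $\mathbf m=(\rho'-c,\,c',\,(m_j)_j)$. Denote by $D\Phi[\mathbf m]$ and $D\Psi[\mathbf m]$ the derivatives of the profile with respect to $(c,z)$ in the direction $(c',(m_j)_j)$. Then $(U,\varepsilon)$ solves (2.3) with $r=\rho'$, $F=F_0+\mathfrak f$ and $G=G_0+\mathfrak g$, where

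$$
\begin{aligned}
F_0={}&\alpha(\Psi U+\varepsilon\Phi)+\beta\big(|\Phi+U|^2(\Phi+U)-|\Phi|^2\Phi-|U|^2U\big)\\
&-R_1-iD\Phi[\mathbf m]+i(\rho'-c)\Phi_y,\\
G_0={}&\big(2\gamma\operatorname{Re}(\bar\Phi U)-\Psi\varepsilon\big)_y+R_2-D\Psi[\mathbf m]+(\rho'-c)\Psi_y .
\end{aligned}\tag{4.5}
$$

We use the local norms

$$\mathcal K^2=\int e^{-2\sigma|y|}(|U|^2+\varepsilon^2)+|Z|^2+\mathfrak e^2,\qquad\mathcal L^2=\int e^{-\sigma|y|}(|U|^2+|U_y|^2+\varepsilon^2+\varepsilon_y^2)+\mathcal K^2 .$$

**Lemma 4.1.** *We have*

$$|\mathbf m|\lesssim\mathcal K,\qquad\sum_j|m_j|\lesssim(|z|+\mathcal K)\mathcal K+\mathfrak e .\tag{4.6}$$

*Moreover, if $|a(y)|\le1+|y|$ and $|a'|\le1$, then*

$$\int\Big(|F_0|\big(|aU_y|+(|a|+|a'|)|U|\big)+|G_0||a\varepsilon|\Big)\lesssim\mathcal K\mathcal L .\tag{4.7}$$

*Proof.* Differentiate the conditions (4.2) in time, insert the equations, and move all derivatives onto the test functions. We obtain a linear system for $\mathbf m$ with right-hand side $O(\mathcal K)$. Its matrix is $O(\delta)$-close to a diagonal one whose entries have moduli $\|Q'\|_{L^2}^2$, $\langle\Lambda Q,Q\rangle$ and $1$. This gives the first bound.

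The operator $\partial_y^2-i(c-c_0)\partial_y-\alpha Q_c$ is symmetric and has $\Theta_j$ as an eigenfunction. So its contribution to $\frac d{dt}\langle U,\Theta_j\rangle$ vanishes. The forcing contributes $O(\mathfrak e)$, and

$$\langle D\Phi[\mathbf m],\Theta_j\rangle=m_j+O(|z||\mathbf m|).$$

Each remaining term is either $O(|z|\mathcal K)$, or is at least quadratic in $(U,\varepsilon,\mathbf m)$ and hence $O(\mathcal K^2)$. This proves the second bound.

Finally, (4.4)–(4.6) give

$$|F_0|\lesssim e^{-3\sigma|y|}(|U|+|\varepsilon|+\mathcal K),\qquad|G_0|\lesssim e^{-3\sigma|y|}(|U|+|U_y|+|\varepsilon|+|\varepsilon_y|+\mathcal K).$$

Then (4.7) follows from the Cauchy–Schwarz inequality. ∎

In particular $\rho'=c_0+O(\delta)$. Hence $\mathfrak e\in L^1\cap L^2(0,\infty)$.

## 5. Nonlinear Estimates

### 5.1. A speed with quadratic derivative

The bound $|c'|\lesssim\mathcal K$ will only give $c'\in L^2$. We need a nearby speed whose derivative is quadratic in the local norm.

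**Proposition 5.1.** *There are locally Lipschitz functions $\tilde c(t)$ and $I_j(t)$, $0\le j<N$, such that*

$$|\tilde c-c|+\sum_j|I_j-\mu_j|\lesssim\mathcal K,\qquad|\tilde c'|+\sum_j|I_j'|\lesssim\mathcal L^2+\mathfrak e .$$

*Proof.* Define

$$M_*=\int\big(|\tilde u|^2-|U|^2\big),\qquad P_*=\int\big(q(\tilde u,\tilde v)-q(U,\varepsilon)\big).$$

Apply Lemma 2.2 with $a=1$ to both pairs and subtract. After the subtraction, the forcing is paired only with the profile and contributes $O(\mathfrak e)$. By (4.7),

$$|M_*'|+|P_*'|\lesssim\mathcal L^2+\mathfrak e .\tag{5.1}$$

The function $\Psi$ depends only on $c$ and $\boldsymbol\mu=(\mu_j)_j$. Put

$$\mathcal P(c,\boldsymbol\mu)=\tfrac12(c-c_0)\sum_j\mu_j-\tfrac\kappa2\|\Psi\|_{L^2}^2 .$$

Cross terms between different modes are $O(|Z|)$. Cross terms between the profile and the remainder are $O(\mathcal K)$. Thus

$$M_*=\sum_j\mu_j+O(\mathcal K),\qquad P_*=\mathcal P(c,\boldsymbol\mu)+O(\mathcal K).\tag{5.2}$$

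For $\mu\ge0$ and $M\in\mathbb R$, let

$$\Xi(\mu,M)=\min\big\{\max(3\mu-M,0),\ \max(M,0)\big\},$$

and set $I_j=\Xi(\mu_j,M_*)$. The function $\Xi$ is Lipschitz and equals $\mu$ on the two rays $\{M=\mu\}$ and $\{\mu=0,\ M\ge0\}$. Outside the closed cone $\mathcal C=\{M/3\le\mu\le2M/3\}$ it is locally independent of $\mu$.

All the $\mu_l$ except the largest are at most $|Z|\le\mathcal K$. By (5.2), the point $(\mu_j,M_*)$ is therefore within $O(\mathcal K)$ of one of the two rays. This gives $|I_j-\mu_j|\lesssim\mathcal K$.

Suppose that $(\mu_j,M_*)\in\mathcal C$. Its distance to the rays is then at least $c_1\mu_j$, so $\mu_j\lesssim\mathcal K$. Hence $|z_j||z|\lesssim\mu_j+|Z|\lesssim\mathcal K$, and (4.6) yields

$$|\mu_j'|\le2|z_j||m_j|\lesssim\mathcal K^2+\mathfrak e .$$

Together with (5.1), this shows that $|I_j'|\lesssim\mathcal L^2+\mathfrak e$ almost everywhere.

Since $\partial_c\mathcal P(c_0,0)=-\kappa\langle\Lambda Q,Q\rangle\ne0$, we can define $\tilde c$ near $c_0$ by $\mathcal P(\tilde c,(I_j)_j)=P_*$. The bounds for $\tilde c$ follow from (5.1), (5.2) and those for $I_j$. ∎

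### 5.2. The virial estimate

Put $b=\tilde c-c_0$, so that $b=O(\delta)$. Define

$$a(y)=\int_0^ye^{-|y'|/A}dy',\qquad W=e^{-|y|/(2A)}e^{-iby/2}U,$$
$$\mathcal D^2=\|W_y\|_{L^2}^2+\int a'(\varepsilon^2+\varepsilon_y^2)+\mathcal K^2 .$$

Comparing $W(y)$ with its values on $[0,1]$, we get $|W(y)|^2\lesssim(1+|y|)\mathcal D^2$. Moreover,

$$|U|=e^{|y|/(2A)}|W|,\qquad|U_y|\le e^{|y|/(2A)}\big(|W_y|+(A^{-1}+|b|)|W|\big).$$

Since $A\ge2/\sigma$, it follows that

$$\mathcal L\lesssim\mathcal D .\tag{5.3}$$

If in addition $A\ge R$ and $|b|\le1/R$, the same bounds give

$$\int_{-R}^R(|U_y|^2+\varepsilon_y^2+\varepsilon^2)\lesssim\mathcal D^2 .\tag{5.4}$$

The constants in (5.3) and (5.4) are independent of $A$ and $R$.

**Proposition 5.2.** *There are $A_0$ and $C_0$ such that, if $A\ge A_0$ and $A\delta$ is small enough, then for all $T>0$*

$$\int_0^T\mathcal D^2\,dt\le C_0\int_0^T\mathcal K^2\,dt+C_A .$$

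*The constant $C_0$ does not depend on $A$.*

*Proof.* Define

$$\mathcal V=\int a\Big(q(U,\varepsilon)-\frac b2|U|^2\Big)+A\int\Big(q(\tilde u,\tilde v)-\frac b2|\tilde u|^2\Big).$$

Then $|\mathcal V|\lesssim A$. We compute $\mathcal V'$ by Lemma 2.2 and treat the terms in five groups.

*Quadratic Schrödinger terms.* Let $V=e^{-iby/2}U$. These terms combine to

$$2\int a'|V_y|^2-\frac12\int a'''|V|^2+(\tilde c-\rho')\int a'\operatorname{Im}(\bar VV_y).$$

The measure $a'''$ equals $A^{-2}a'$ minus $2/A$ times the Dirac mass at $0$. After an integration by parts, the expression becomes

$$2\|W_y\|_{L^2}^2-\frac1A|U(0)|^2+(\tilde c-\rho')\int\operatorname{Im}(\bar WW_y).$$

We have $|U(0)|^2\lesssim\mathcal K\mathcal L$ and $\|W\|_{L^2}\lesssim\delta$. Also $|\tilde c-\rho'|\lesssim\mathcal K$, by Lemma 4.1 and Proposition 5.1. So this group is at least

$$2\|W_y\|_{L^2}^2-C\mathcal K\mathcal D .\tag{5.5}$$

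*Quadratic KdV terms.* We have $\kappa>0$, $\rho'\ge c_0/2$ and $a'''\le A^{-2}a'$. For large $A$,

$$\frac\kappa2\int a'(3\varepsilon_y^2+\rho'\varepsilon^2)-\frac\kappa2\int a'''\varepsilon^2\ge c_1\int a'(\varepsilon_y^2+\varepsilon^2).\tag{5.6}$$

*Higher order terms.* Integrating by parts on $y>0$,

$$\int_0^\infty e^{y/A}|W|^4\le4A\int_0^\infty e^{y/A}|W|^3|W_y|\le4A\|U\|_\infty\Big(\int_0^\infty e^{y/A}|W|^4\Big)^{1/2}\|W_y\|_{L^2(\mathbb R^+)} .$$

The same holds on $y<0$. Since $a'|U|^4=e^{|y|/A}|W|^4$, we get

$$\int a'|U|^4\lesssim A^2\delta^2\mathcal D^2 .\tag{5.7}$$

Therefore $\int a'(|U|^4+|\varepsilon||U|^2+|\varepsilon|^3)\lesssim A\delta\mathcal D^2$.

*Localized sources and variation of $b$.* Since $|a|\le|y|$, the terms containing $F_0$ or $G_0$ are $O(\mathcal K\mathcal D)$ uniformly in $A$, by (4.7) and (5.3). By Proposition 5.1, the terms containing $b'$ are

$$O(A\delta^2|b'|)=O\big(A\delta^2(\mathcal D^2+\mathfrak e)\big).$$

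*Forcing.* On the support of $(\mathfrak f,\mathfrak g)$ we have $a=-A+O(Ae^{-\rho/A})$ and $a'=O(e^{-\rho/A})$. There, $(U,\varepsilon)$ differs from $(\tilde u,\tilde v)$ by $O(e^{-\sigma\rho})$ in $H^1$. So the contributions of the forcing to the two parts of $\mathcal V$ cancel up to $O(A\mathfrak e)$.

Adding the five groups gives

$$\mathcal V'\ge c_1(\mathcal D^2-\mathcal K^2)-C\mathcal K\mathcal D-CA\delta\mathcal D^2-CA\mathfrak e .$$

For small $A\delta$, this implies $\mathcal D^2\le C_0\mathcal K^2+C\mathcal V'+CA\mathfrak e$. We integrate over $[0,T]$. ∎

## 6. Proof of the Main Results

### 6.1. Proof of Theorems 1.1 and 1.2

Proposition 4.1 gives the first assertion of Theorem 1.2. For global solutions, (1.5) follows from (4.2), (4.3) and the bound near the boundary in Section 4.2. It remains to prove (1.6).

**Step 1: choice of the constants.** Let $X(t)=(U,\varepsilon,Z,p)$, with $p=(\rho'-c,\,-c')$. Then $\|X\|_K^2=\mathcal K^2-\mathfrak e^2$. By (4.6), (5.3) and (5.4), there is $C_1$, independent of $R$ and $A$, such that

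$$\|X\|_R^2\le C_1\mathcal D^2\qquad\text{whenever }A\ge R\text{ and }|b|\le1/R .\tag{6.1}$$

Fix $\eta=1/(4C_0C_1)$ and take $R$ from Proposition 3.2. Then fix $A\ge\max(R,A_0,2/\sigma)$. Finally take $\delta$ small in terms of $R$ and $A$. On the half-line, this also ensures that the forcing vanishes on $(-R,R)$.

**Step 2: the local norm is square integrable in time.** From (4.3)–(4.6) we obtain

$$
\begin{aligned}
iU_t-HU&=r_1,\\
\varepsilon_t-\Big(L\varepsilon+\gamma\sum_{j\ne l}Z_{jl}\varphi_j\varphi_l\Big)_y-p_1Q'-p_2\Lambda Q&=r_2,\\
Z_{jl}'-i(\omega_j-\omega_l)Z_{jl}&=r_{jl},
\end{aligned}
$$

where

$$\|r_1\|_{L^2(-R,R)}+\|r_2\|_{L^2(-R,R)}+|r_{jl}|+|\langle U,\varphi_j\rangle|\le C_R(\delta\mathcal D+\mathfrak e).$$

Indeed, every term that has been moved to the right carries one of the small factors in (4.3), or $\rho'-c_0$, or one of the $m_j$. The $m_j$ are controlled by the second bound in (4.6). For the last term we used that $\langle U,\varphi_j\rangle=\langle U,\varphi_j-\Theta_j\rangle$.

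For $T>2$, let $0\le\vartheta\le1$ be a smooth cutoff supported in $(0,T)$, equal to $1$ on $[1,T-1]$, with $|\vartheta'|\le2$. Let $\widehat X(\lambda)$ be the unitary Fourier transform of $\vartheta X$ in time. The terms containing $\vartheta'$ are bounded and supported in two unit intervals. By Plancherel's theorem,

$$\int\operatorname{Res}_{R,\lambda}(\widehat X(\lambda))\,d\lambda\le C_R\delta^2\int_0^T\mathcal D^2+C_A .$$

Apply Proposition 3.2 for almost every $\lambda$ and integrate. Using Plancherel's theorem again, together with (6.1), we get

$$\int_0^T\mathcal K^2\le(\eta C_1+C_R\delta^2)\int_0^T\mathcal D^2+C_A\le\frac1{2C_0}\int_0^T\mathcal D^2+C_A .$$

Proposition 5.2 now gives

$$\int_0^\infty\mathcal D^2\,dt<\infty .\tag{6.2}$$

**Step 3: convergence.** The pair $(U,\varepsilon)$ is bounded in $H^1$, and its time derivative is bounded in $H^{-2}$. Also $Z'$ is bounded. By interpolation, $\mathcal K$ is uniformly continuous, so (6.2) implies $\mathcal K(t)\to0$. Hence $Z\to0$, and $(U,\varepsilon)\to0$ locally uniformly.

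By Proposition 5.1, (5.3) and (6.2), the derivatives of $\tilde c$ and $I_j$ are integrable. Therefore $c(t)\to c_+$ and $\mu_j(t)\to\mu_j^+$ for each $j$. By (4.6), $\rho'(t)\to c_+$. Since $Z\to0$, at most one $\mu_j^+$ is nonzero.

If all the $\mu_j^+$ vanish, (1.6) holds with $\mathbf S_+=(0,Q_{c_+})$. If $\mu_j^+>0$, it holds with $\mathbf S_+=\mathbf S_j(c_+,\mu_j^+)$ and, for large $t$,

$$\theta(t)=\tfrac12c_0\rho(t)-\tfrac14c_0^2t+\arg z_j(t).$$

The bounds on $c_+$ and $\mu_+$ follow from (4.3). ∎

### 6.2. Proof of Theorem 1.3

On the $j$-th branch we have $M=\mu$ and $P=\frac12c\mu-\frac\kappa2\|\psi_j\|_{L^2}^2$. By (2.1), the map $(c,\mu)\mapsto(M,P)$ is a local diffeomorphism at $(c_0,0)$. So $e_j$ is smooth up to $M=0$.

By (1.4), the wave $\mathbf S_j(c,\mu)$ is a critical point of $E-cP+(\omega_j(c,\mu)+c^2/4)M$. Hence

$$de_j=c\,dP-\big(\omega_j(c,\mu)+\tfrac14c^2\big)\,dM .\tag{6.3}$$

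All the $e_j$ agree at $M=0$. So (6.3) gives $e_{j+1}-e_j\ge c_1M$ for $j<N-1$. For $j=N-1$ the same holds by definition.

**Proof of (a).** Let $\mathbf S_+$ have type $l$, and let $M_+,P_+,E_+$ be its mass, momentum and energy. At the point $(M_+,P_+)$,

$$e_l=E_+,\qquad de_l=c_+\,dP-(\omega_++\tfrac14c_+^2)\,dM$$

for some $\omega_+\ge c_1$. For $l<N$ this is (6.3). For $l=N$ it holds with $\omega_+=\omega_{N-1}(c_+,0)-\frac12\omega_{N-1}(c_0,0)$.

Write

$$(e^{-i\theta}u,v)(\rho+\cdot\,,t)=\mathbf S_++\mathbf r(t),\qquad\mathbf r=(\mathbf r_1,\mathbf r_2).$$

With $\|\cdot\|$ the energy norm, we have $\|\mathbf r\|\lesssim\delta$. Moreover $\mathbf r\to0$ weakly and locally uniformly. Since $\mathbf S_+$ decays exponentially, the cross terms in the conserved quantities tend to zero:

$$M=M_++M(\mathbf r)+o(1),\qquad P=P_++P(\mathbf r)+o(1),\qquad E=E_++E(\mathbf r)+o(1).$$

Expanding $e_l$ at $(M_+,P_+)$, we find

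$$E-e_l(M,P)=\int\Big(\big|\partial_y\mathbf r_1-\tfrac{ic_+}2\mathbf r_1\big|^2+\omega_+|\mathbf r_1|^2+\tfrac\kappa2\big((\partial_y\mathbf r_2)^2+c_+\mathbf r_2^2\big)\Big)+O(\|\mathbf r\|^3)+o(1).$$

Therefore

$$c_1\limsup_{t\to\infty}\|\mathbf r(t)\|^2\le E-e_l(M,P).\tag{6.4}$$

If $l\ge j$, this gives $E\ge e_l\ge e_j$, which proves (a).

**Proof of (b).** At $\mathbf S_0(c,\mu)$ we have $E=e_0<e_1$. So nearby data satisfy $E<e_1$, and their limit has type $0$ by (a). By (6.4),

$$|M-M_+|+|P-P_+|\lesssim E-e_0(M,P).$$

The right side tends to zero as the data tend to $\mathbf S_0(c,\mu)$. Hence $(c_+,\mu_+)\to(c,\mu)$.

**Proof of (c).** By (6.3), the functional $\mathcal G=E-e_j(M,P)$ and its differential vanish at $\mathbf S_j(c,\mu)$. Take the direction $Y=(ie^{icy/2}\varphi_0,\,0)$. Then $dM(Y)=0$ and $dP(Y)=O(\sqrt\mu)$. So

$$
\begin{aligned}
\mathcal G''(Y,Y)&=2\big\langle\big(-\partial_y^2+\omega_j(c,\mu)+\alpha\psi_j(c,\mu)+\beta\mu\varphi_j(c,\mu)^2\big)\varphi_0,\ \varphi_0\big\rangle+O(\mu)\\
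&=2(\omega_j-\omega_0)+O(|c-c_0|+\mu)<0 .
\end{aligned}
$$

Thus the data $\mathbf S_j(c,\mu)+kY$ satisfy $E<e_j(M,P)$ for all small $k\neq0$. By (a), their limit has type $l<j$.

It remains to see that these solutions leave a fixed neighborhood of the orbit of $\mathbf S_j(c,\mu)$. Suppose that, at a late time, the solution is within $\sqrt\mu/2$ of a translate and phase rotation of this wave. Comparing the long waves, the translate is centered within $O(\delta)$ of $\rho(t)$. The component of $u$ along its normalized short-wave profile then has modulus at least $\sqrt\mu/2$.

On the other hand, $\mu_+\le M\le2\mu$ and $\langle\varphi_l,\varphi_j\rangle=0$. So (1.6) shows that the same component is $O(\delta\sqrt\mu)+o(1)$. For small $\delta$ this is a contradiction. ∎
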